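\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathcal}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\sinit}{s_{\mathrm{init}}}

\title{A Short Proof of the Memory Bounds for Uniformity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a finite-state machine that reads an unlimited stream of independent samples from a distribution over $[n]$, and must tell whether the distribution is uniform or $\veps$-far from uniform. Berg, Ordentlich and Shayevitz showed that, for a constant asymptotic error probability, $O(\frac{n\log n}{\veps})$ states suffice for a deterministic machine, and $\Omega(n+\frac1\veps)$ states are needed even by a randomized one. We give short, self-contained proofs of both bounds. Our tester alternates between waiting for a run of every symbol and waiting for a run of any symbol. Its error is determined by the ratio of the two mean waiting times, and it uses only $O(\frac n\veps)$ states. The $\Omega(n)$ bound follows from Carath\'eodory's theorem and a telescoping sum, with no distinction between ergodic and non-ergodic machines.
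\end{abstract}

\section{Introduction}
Uniformity testing is a basic problem of distribution testing, and its difficulty is usually measured in samples, of which $\Theta(\sqrt n/\veps^2)$ are required (see~\cite{GR,Pan}). Berg, Ordentlich and Shayevitz~\cite{BOS22} asked how much memory the problem requires when samples are free. The purpose of this paper is to prove their bounds in a simpler way.

The model is as follows. Let $n\ge2$, $0<\veps<1$ and $0<\delta<1/2$, and let $X_1,X_2,\ldots$ be i.i.d.\ samples from a distribution $p$ over $[n]$. We test $\m{H}_0:p=u$, where $u$ is uniform, against $\m{H}_1:\dtv(p,u)>\veps$. An \emph{$S$-state machine} starts in a state $M_0=\sinit\in[S]$, updates its state by a time-invariant rule $M_t=f(M_{t-1},X_t)\in[S]$, and at time $t$ declares $d(M_t)\in\{\m{H}_0,\m{H}_1\}$. In a \emph{randomized} machine, $f$ may also use fresh random coins at each step. The asymptotic probability of accepting $p$ as uniform is
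\begin{align}
\alpha(p)\triangleq\lim_{t\to\infty}\frac1t\sum_{i=1}^t\Pr\big(d(M_i)=\m{H}_0\big).
\end{align}
The machine is a \emph{uniformity tester} if $\alpha(u)\ge1-\delta$, and $\alpha(p)\le\delta$ whenever $\dtv(p,u)>\veps$. The \emph{memory complexity} $S^*(n,\veps)$ is the least number of states of a uniformity tester. In asymptotic notation, $\delta$ is a constant and $\veps$ is bounded away from $1$. (The alternative is empty once $\veps\ge1-1/n$.)

The main result of~\cite{BOS22} has two parts: $S^*=O(n\log n/\veps)$, attained by a deterministic machine, and $S^*=\Omega(n+1/\veps)$, valid for randomized machines. We prove both, and the simpler construction also removes the logarithm.

\begin{theorem}\label{thm:upper}
There is a deterministic uniformity tester with $O(n/\veps)$ states. In particular,
\begin{align}
S^*(n,\veps)=O\left(\frac n\veps\right).
\end{align}
\end{theorem}

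\begin{theorem}\label{thm:lower}
Every uniformity tester, deterministic or randomized, has $S\ge\max\left\{\frac{(1-\veps)n}{2},\frac{1-2\delta}{8\veps}\right\}$ states. In particular,
\begin{align}
S^*(n,\veps)=\Omega\left(n+\frac1\veps\right).
\end{align}
\end{theorem}

Together the theorems give $S^*=\Theta(n)$ for every fixed $\veps$. Apart from elementary facts about matrices and Markov chains, the proofs use only the renewal--reward theorem and Carath\'eodory's theorem, which we state where they are applied.

\section{Related work}
Inference with finite memory goes back to Robbins~\cite{Rob}, Cover~\cite{Cov}, and Hellman and Cover~\cite{HC}; see~\cite{survey} for a survey. Trade-offs between memory and samples in uniformity testing are studied in~\cite{DGKR,CY}, and the $\Omega(n)$ bound is applied to entropy estimation in~\cite{BOS25}. We know of no proof of the two bounds other than the original one.

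The tester of~\cite{BOS22} first checks that the symbol $1$ is not too rare, and then compares it with every other symbol in about $2n$ binary tests. Its analysis uses an error estimate for binary tests from~\cite{BOS21}, a lemma that finds a biased pair of symbols, and a union bound that costs a factor of $\log n$. Our tester needs none of these steps. Waiting for runs is a classical device, which is also used in~\cite{BOS21,BOS22}. The idea of letting long waiting times determine the fraction of time given to each decision is due to Robbins~\cite{Rob}. Our contribution is the choice of the two waiting times.

For the $\Omega(1/\veps)$ bound,~\cite{BOS22} invokes a theorem of Hellman and Cover. We include a direct proof, but its core is the cut argument of~\cite{HC}, combined with a variant of the restarts used in~\cite{BOS22}.

The main simplification is in the $\Omega(n)$ bound. The idea of fooling a machine by counting linear constraints on the input distribution is from~\cite{BOS22}. Matching the entire transition matrix takes $S^2$ constraints and gives $\Omega(\sqrt n)$ states. Lyu and Huang~\cite[Section~5.2]{LH} give this argument for entropy estimation using Carath\'eodory's theorem. For irreducible machines,~\cite{BOS22} obtains $\Omega(n)$ by matching only the stationary distribution. It then treats reducible machines by a perturbation argument involving recurrent classes, Kac's formula, spectral gaps and mixing times. We replace that argument by matching one more vector. The pair of equations we match is familiar from the linear programming approach to multichain Markov decision processes~\cite{HK}.

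\section{Preliminaries}
\subsection{Notation}
We let $[n]=\{1,\ldots,n\}$ and $x_+=\max\{x,0\}$. The total variation distance is $\dtv(p,q)=\frac12\|p-q\|_1$, so that
\begin{align}
\dtv(p,u)=\frac1n\sum_{i=1}^n(1-np_i)_+.\label{eq:tv}
\end{align}
We write $C_j=\sum_ip_i^j$ for the probability that $j$ samples are all equal.

Vectors indexed by states are row vectors. Given a machine, $e$ is the point mass at $\sinit$, $D$ is the set of states that declare $\m{H}_0$, and $T_x$ is the $S\times S$ stochastic matrix of transitions on input $x$. Under $p$, the state is a Markov chain with transition matrix $P(p)=\sum_xp_xT_x$.

\subsection{The limiting distribution}
The following standard fact identifies the limiting distribution of any finite chain by linear equations. It is needed only for the lower bound.

\begin{lemma}\label{lem:limit}
For every stochastic matrix $P$ there are vectors $\pi,g\in\mathbb{R}^S$ such that
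\begin{align}
\pi P=\pi,\qquad e=\pi+g-gP.\label{eq:pair}
\end{align}
For any such pair,
\begin{align}
\pi=\lim_{t\to\infty}\frac1t\sum_{i=1}^teP^i=\lim_{\lambda\downarrow0}\sum_{i=0}^\infty\lambda(1-\lambda)^ieP^i.\label{eq:limits}
\end{align}
\end{lemma}
\begin{proof}
Note that $\|gP^i\|_1\le\|g\|_1$ for all $g$ and $i$. If $v=vP$ and $v=g-gP$, then $tv=\sum_{i=0}^{t-1}vP^i=g-gP^t$ is bounded in $t$, so $v=0$. Thus the kernel and the image of $I-P$ intersect trivially. By rank--nullity they span $\mathbb{R}^S$, which gives~\eqref{eq:pair}.

Now~\eqref{eq:pair} implies $eP^i=\pi+gP^i-gP^{i+1}$. The two averages in~\eqref{eq:limits} therefore equal
\begin{align*}
\pi+\frac{gP-gP^{t+1}}{t}\qquad\text{and}\qquad\pi+\lambda\Big(g-\sum_{i=1}^\infty\lambda(1-\lambda)^{i-1}gP^i\Big),
\end{align*}
which are within $2\|g\|_1/t$ and $2\lambda\|g\|_1$ of $\pi$, respectively.
\end{proof}
In particular, if~\eqref{eq:pair} holds with $P=P(p)$, then $\alpha(p)=\pi(D)$.

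\section{Upper Bound}
Consider two tasks: seeing a long run of \emph{each} symbol in turn, and seeing a long run of \emph{some} symbol. If $p$ is far from uniform, the first task takes much longer than under $u$, because some symbols are too rare. The second does not, because collisions are least likely under $u$. Our machine alternates between the tasks forever, declaring $\m{H}_1$ during the first and $\m{H}_0$ during the second. It makes no attempt to save samples.

\subsection{Proof of Theorem~\ref{thm:upper}}
Fix integers $L,m\ge1$ and $K\ge2$. The machine is built from two kinds of blocks.
\begin{itemize}
\item Block $\m{A}_i$ waits for $L$ consecutive copies of the symbol $i$. Its states are the counts $0,\ldots,L-1$, and its entry state is $0$. The symbol $i$ increments the count, and any other symbol resets it. The block is exited when the count would reach $L$.
\item Block $\m{B}$ waits for $K$ equal symbols. It has an entry state, from which input $i$ leads to $(i,1)$, and states $(i,r)$ for $i\in[n]$ and $1\le r<K$. In state $(i,r)$ the symbol $i$ increments $r$, and any other symbol leads back to the entry state. The block is exited when $r$ would reach $K$.
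\end{itemize}
Arrange $\m{A}_1,\ldots,\m{A}_n$ and then $m$ copies of $\m{B}$ in a cycle, so that exiting a block leads to the entry state of the next. Start at the entry of $\m{A}_1$. Declare $\m{H}_1$ in the blocks $\m{A}_i$, and $\m{H}_0$ in the copies of $\m{B}$. This deterministic machine has $S\le nL+mnK$ states.

The time spent in a block consists of i.i.d.\ attempts, each starting at the entry state and ending with a reset or an exit. Its mean is the mean length of an attempt divided by the probability that an attempt succeeds. For $j\geq 1$, an attempt lasts more than $j$ steps with probability $p_i^j$ in $\m{A}_i$ (if $j<L$), and with probability $C_j$ in $\m{B}$ (if $j<K$). Hence the mean total time in $\m{A}_1,\ldots,\m{A}_n$ and the mean time in one copy of $\m{B}$ are, respectively,
\begin{align}
a(p)=\sum_{i=1}^n\frac{1+p_i+\cdots+p_i^{L-1}}{p_i^L},\qquad b(p)=\frac{1+C_1+\cdots+C_{K-1}}{C_K}.
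\end{align}
The renewal--reward theorem says that, for a process made of i.i.d.\ cycles of finite mean length, the expected fraction of time spent in a set converges to the mean time in the set per cycle, divided by the mean cycle length. Thus
\begin{align}
\alpha(p)=\frac{m\,b(p)}{a(p)+m\,b(p)}.\label{eq:alpha}
\end{align}
If some $p_i=0$, the machine never reaches $\m{B}$, and~\eqref{eq:alpha} holds with $a(p)=\infty$.

\begin{lemma}\label{lem:times}
For every distribution $p$ over $[n]$,
\begin{align*}
a(u)\le2n^{L+1},\qquad b(u)\ge2n^{K-1},\qquad a(p)\ge Ln^{L+1}\dtv(p,u),\qquad b(p)\le3n^{K-1}.
\end{align*}
\end{lemma}
\begin{proof}
Under $u$ we have $a(u)=n(n+\cdots+n^L)\le2n^{L+1}$ and $b(u)\ge(1+C_1)/C_K=2n^{K-1}$.

The function $x^{-L}$ is positive and lies above its tangent $1+L(1-x)$, so $x^{-L}\ge L(1-x)_+$. By~\eqref{eq:tv},
\begin{align*}
a(p)\ge n^L\sum_{i=1}^n(np_i)^{-L}\ge Ln^L\sum_{i=1}^n(1-np_i)_+=Ln^{L+1}\dtv(p,u).
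\end{align*}

Finally, $C_{j+1}-C_j/n=\sum_i(p_i-n^{-1})(p_i^j-n^{-j})\ge0$, so $C_j/C_K\le n^{K-j}$ for $1\le j\le K$. As $C_1=1$, this gives $b(p)\le n^{K-1}+(n^{K-1}+\cdots+n)\le3n^{K-1}$.
\end{proof}

Set $m=\lceil1/\delta\rceil$, $L=\lceil3m/(\delta\veps)\rceil$ and $K=L+2$. By~\eqref{eq:alpha} and Lemma~\ref{lem:times}, for any $p$ with $\dtv(p,u)>\veps$,
\begin{align}
1-\alpha(u)\le\frac{a(u)}{m\,b(u)}\le\frac1m\le\delta,\qquad\alpha(p)\le\frac{m\,b(p)}{a(p)}\le\frac{3m}{L\veps}\le\delta.
\end{align}
The machine is therefore a uniformity tester, and $S\le(m+1)n(L+2)=O(n/\veps)$.\qed

\begin{remark}
The construction in~\cite{BOS22} gives two further facts: its size is $O(\frac n\veps\log\frac n\delta)$ uniformly in $\delta$, and it rejects the larger alternative $C_2>(1+\veps^2)/n$. Other parameters give the same for our machine. Assume $\veps\le1/2$, as we may, and take $m=1$ and $K=L+k$ with $k=2+\lceil\log_n(1/\delta)\rceil$. Then $1-\alpha(u)\le n^{2-k}\le\delta$. Under either alternative, some $i$ has $|np_i-1|>\veps$. If $np_i<1-\veps$, then $a(p)\ge n^L(1+\veps)^L$ and $b(p)\le3n^{K-1}$. Otherwise $z=\max_jp_j>(1+\veps)/n$, and the bounds $C_j\le z^{j-1}$ and $C_K\ge z^K$ give $b(p)\le2\sum_{j=1}^Kz^{-j}\le8n^K(1+\veps)^{-K}$, while $a(p)\ge n^L$. In both cases $\alpha(p)\le8n^k(1+\veps)^{-L}$, which is at most $\delta$ for some $L=O(\frac1\veps\log\frac n\delta)$.
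\end{remark}

\section{Lower Bound}
We now prove Theorem~\ref{thm:lower}. Fix an $S$-state uniformity tester, possibly randomized. For the first bound we show that a small multiplicative change of $u$ barely changes $\alpha$. For the second we find a distribution of small support that leaves $\alpha$ exactly unchanged.

\subsection{Proof of the \texorpdfstring{$\Omega(1/\veps)$}{Omega(1/eps)} bound}
The bound $S\ge\frac{1-2\delta}{8\veps}$ is trivial for $\veps\ge1/8$, so assume that $\eta\triangleq4\veps<1/2$. Obtain $q$ from $u$ by multiplying $\lfloor n/2\rfloor$ of the probabilities by $1+\eta$, and another $\lfloor n/2\rfloor$ by $1-\eta$. Then $\dtv(q,u)\ge\eta/3>\veps$.

Delete the states that are unreachable from $\sinit$, which can only decrease $S$. For $0<\lambda<1$, let the machine restart from $\sinit$ with probability $\lambda$ at each step, and let $U$ and $Q$ be the resulting transition matrices under $u$ and $q$. Both are irreducible, and $(1-\eta)U\le Q\le(1+\eta)U$ entrywise. Let $\mu$ and $\nu$ be their stationary distributions. From $\mu=(1-\lambda)\mu P(u)+\lambda e$ we get $\mu=\sum_{i\ge0}\lambda(1-\lambda)^ieP(u)^i$, and likewise for $\nu$. By Lemma~\ref{lem:limit}, $\mu(D)\to\alpha(u)$ and $\nu(D)\to\alpha(q)$ as $\lambda\downarrow0$.

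Following~\cite{HC}, number the states so that $r_i=\nu_i/\mu_i$ is nondecreasing, and fix $1\le k<S$. A stationary chain crosses the cut between $\{1,\ldots,k\}$ and its complement with equal probability in the two directions. Let $F>0$ be this probability for $U$. The same balance for $Q$ gives
\begin{align}
(1-\eta)\,r_{k+1}F\le\sum_{i\le k<j}\nu_jQ_{ji}=\sum_{i\le k<j}\nu_iQ_{ij}\le(1+\eta)\,r_kF.
\end{align}
Hence $r_k\ge(1-2\eta)r_{k+1}$. Since $r_S\ge1$, every $r_i$ is at least $(1-2\eta)^S\ge1-2\eta S$, and so $\nu(D)\ge\mu(D)-2\eta S$. Letting $\lambda\downarrow0$ yields $\delta\ge\alpha(q)\ge\alpha(u)-8\veps S\ge1-\delta-8\veps S$, as required.\qed

\subsection{Proof of the \texorpdfstring{$\Omega(n)$}{Omega(n)} bound}
Let $(\pi,g)$ satisfy~\eqref{eq:pair} for $P=P(u)$, and consider the $n$ points
\begin{align*}
(\pi T_x,\;gT_x)\in\mathbb{R}^{2S},\qquad x\in[n].
\end{align*}
Their average is $(\pi P(u),gP(u))$. Each $T_x$ preserves the sum of the coordinates of a vector, so the points lie in an affine subspace of dimension $2S-2$. Carath\'eodory's theorem says that a convex combination of points in an affine space of dimension $\ell$ is a convex combination of at most $\ell+1$ of them. Thus there is a distribution $q$, supported on at most $2S-1$ symbols, with
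\begin{align}
\pi P(q)=\pi P(u),\qquad gP(q)=gP(u).
\end{align}
The equations~\eqref{eq:pair} involve $P$ only through $\pi P$ and $gP$, so the same pair $(\pi,g)$ satisfies them for $P=P(q)$. By Lemma~\ref{lem:limit},
\begin{align}
\alpha(q)=\pi(D)=\alpha(u)\ge1-\delta>\delta.
\end{align}
Since the machine is a uniformity tester, it follows that $\dtv(q,u)\le\veps$. On the other hand, each symbol outside the support of $q$ contributes $1/n$ to~\eqref{eq:tv}, so $\dtv(q,u)\ge1-2S/n$. Therefore $S\ge(1-\veps)n/2$, which completes the proof of Theorem~\ref{thm:lower}.\qed

\begin{remark}
For irreducible machines the argument of~\cite{BOS22} gives the leading term $(1-2\veps)n$, which is larger than ours for small $\veps$. In that case we can drop $g$. Matching $\pi$ alone gives a $q$ supported on at most $S$ symbols. Mixing $q$ with an arbitrarily small amount of $u$ makes the chain irreducible, with $\pi$ as its unique stationary distribution, and hence $S\ge(1-\veps)n$.
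\end{remark}

\begin{thebibliography}{99}
\bibitem{BOS21} T.~Berg, O.~Ordentlich, and O.~Shayevitz. Deterministic finite-memory bias estimation. In \emph{Conference on Learning Theory}, 2021.

\bibitem{BOS22} T.~Berg, O.~Ordentlich, and O.~Shayevitz. On the memory complexity of uniformity testing. In \emph{Conference on Learning Theory}, PMLR 178:3506--3523, 2022. arXiv:2206.09395.

\bibitem{survey} T.~Berg, O.~Ordentlich, and O.~Shayevitz. Statistical inference with limited memory: A survey. arXiv:2312.15225.

\bibitem{BOS25} T.~Berg, O.~Ordentlich, and O.~Shayevitz. Memory complexity of estimating entropy and mutual information. \emph{IEEE Transactions on Information Theory}, 71(5):3334--3349, 2025.

\bibitem{CY} C.~L. Canonne and J.~Q. Yang. Simpler distribution testing with little memory. arXiv:2311.01145, 2023.

\bibitem{Cov} T.~M. Cover. Hypothesis testing with finite statistics. \emph{Annals of Mathematical Statistics}, 40(3):828--835, 1969.

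\bibitem{DGKR} I.~Diakonikolas, T.~Gouleakis, D.~M. Kane, and S.~Rao. Communication and memory efficient testing of discrete distributions. In \emph{Conference on Learning Theory}, 2019.

\bibitem{GR} O.~Goldreich and D.~Ron. On testing expansion in bounded-degree graphs. ECCC report TR00-020, 2000.

\bibitem{HC} M.~E. Hellman and T.~M. Cover. Learning with finite memory. \emph{Annals of Mathematical Statistics}, 41(3):765--782, 1970.

\bibitem{HK} A.~Hordijk and L.~C.~M. Kallenberg. Linear programming and Markov decision chains. \emph{Management Science}, 25(4):352--362, 1979.

\bibitem{LH} Z.~Lyu and Z.~Huang. Optimal sample complexity for streaming entropy estimation. arXiv:2612.32352, 2026.

\bibitem{Pan} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory}, 54(10):4750--4755, 2008.

\bibitem{Rob} H.~Robbins. A sequential decision problem with a finite memory. \emph{Proceedings of the National Academy of Sciences}, 42(12):920--923, 1956.
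\end{thebibliography}

\end{document}
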